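\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\HH}{\mathcal{H}}

\title{Stability of dark-sector perturbations on all scales with a local covariant closure for arbitrary interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cold dark matter (CDM) coupled to a dark-energy (DE) fluid with constant equation of state $w_d$ can have unstable super-Hubble perturbations. The covariant transfer of Sun, Song and Yue cures this for $Q=3\alpha H\rho_m$, but we show that it is ill posed at short wavelengths. The parametrized post-Friedmann cure is more general, but it is a nonlocal prescription for linear modes. Here we construct a local, covariant and fully nonlinear model that reproduces any interacting background, for either sign of $Q$ and of $1+w_d$. It is causal and strongly hyperbolic, keeps CDM as geodesic dust, and adds no degrees of freedom. For a universe of CDM and DE we derive an explicit bound on the growth of every linear mode, independent of its wavelength. With radiation and baryons included, we prove that no super-Hubble mode blows up, and that the amplification inside the horizon is at most logarithmic in the wavenumber, as in $\Lambda$CDM.
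\end{abstract}

\section{Introduction}

Observations indicate that most of the energy of the universe is shared between dark energy (DE), which drives the accelerated expansion \cite{SN}, and cold dark matter (CDM). Both are known only through gravity, so they may well exchange energy, and this possibility has been studied extensively \cite{IDE}. In a Friedmann-Robertson-Walker (FRW) background with scale factor $a$ and Hubble rate $H$, the exchange is written as
\begin{align}
\dot\rho_m+3H\rho_m&=Q,\label{bgm}\\
\dot\rho_d+3H(\rho_d+p_d)&=-Q.\label{bgd}
\end{align}
Here $\rho_m$ and $\rho_d$ are the densities of CDM and DE, and $p_d=w_d\rho_d$ is the pressure of DE. The most common choice is constant $w_d$ with
\begin{equation}
Q=3H(\alpha\rho_m+\beta\rho_d).\label{Q}
\end{equation}

These equations do not determine the perturbations. In Ref.~\cite{VMM} it was found that, with the usual fluid description of DE, the curvature perturbation blows up on super-Hubble scales for $w_d$ slightly above $-1$, however small $\alpha\neq0$ is. The unstable regions were mapped in Refs.~\cite{doom}, and current analyses still restrict or split their priors to avoid them \cite{now}.

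Several remedies are known. Sun, Song and Yue \cite{SSY} proposed a new covariant transfer for $\beta=0$, and Sun and Yue \cite{SY} modified it so that the total energy-momentum tensor is conserved. Both papers treat super-Hubble scales, where a non-adiabatic mode still grows, roughly as $a^{3/2}$ in the radiation era. In Ref.~\cite{YPB} the coupling was made proportional to $1+w_d$. In Ref.~\cite{dCWE} a model with $w_d=-1$ was found to be stable on large scales, but it has a gradient instability unless energy flows from CDM to DE. Models with geodesic flow and zero sound speed \cite{geo} avoid gradient instabilities, but their pressure is a function of proper time alone, which must be fitted to one expansion history. The most general remedy in use is the parametrized post-Friedmann (PPF) scheme of Ref.~\cite{PPF}; see \cite{Zhang} for its present status. It covers all couplings by interpolating in the wavenumber between two limits. It is therefore nonlocal in space and defined only at linear order, and its stability was checked numerically.

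In this paper we give a local covariant model that covers all couplings and all $w_d$, and we prove that its linear perturbations are stable at every wavelength. We do not know of an earlier model with these properties. We use three existing ideas. Kunz and Sapone \cite{KS} observed, for uncoupled DE crossing $w_d=-1$, that the pressure perturbation should be specified in a frame other than that of DE. The replacement of $3H$ by a local expansion rate appears in Refs.~\cite{Gavela,SY}. The description of DE by its energy flux relative to geodesic CDM was used recently by Richarte et al.~\cite{Richarte}, with $Q=0$ in the background and the usual first-order pressure law. The new elements are the nonlinear pressure law (\ref{closure}) and the estimates (\ref{main1}), (\ref{main2}) and (\ref{main3}).

In Section 2 we show why the models of Refs.~\cite{SSY,SY} fail on small scales and define the new model. In Section 3 we bound the perturbations in a universe of CDM and DE. In Section 4 we add radiation and baryons. Section 5 contains conclusions and discussions.

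\section{A Covariant Model with Energy Flux in the CDM Frame}

The usual covariant form of Eqs.~(\ref{bgm}) and (\ref{bgd}) is
\begin{equation}
\nabla_\nu T_m^{\mu\nu}=Qu^\mu=-\nabla_\nu T_d^{\mu\nu},\label{transfer}
\end{equation}
with $u^\mu$ the four-velocity of CDM. It is closed by \cite{VMM}
\[
\delta p_d=c_s^2\delta\rho_d-(c_s^2-w_d)\rho_d'\,\theta_d/k^2 .
\]
A prime denotes the derivative with respect to conformal time $\tau$, $k$ is the wavenumber, and $\theta$ is a velocity divergence. Since $\theta_d$ is a momentum density divided by $(1+w_d)\rho_d$, the Euler equation contains the large ratio $Q/[(1+w_d)\rho_d]$. This ratio drives the instability.

Ref.~\cite{SSY} avoids it by giving CDM the effective pressure $-\alpha\rho_m$, with $\alpha>0$. Eliminating $\theta_m$ from the two CDM equations of that paper gives
\begin{equation}
\delta_m''+(1+3\alpha)\HH\delta_m'-\alpha k^2\delta_m
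=(1-\alpha)\big[3\psi''+3(1+3\alpha)\HH\psi'-k^2\phi\big],\label{ill}
\end{equation}
where $\delta_m=\delta\rho_m/\rho_m$, $\HH=a'/a$, and $\phi,\psi$ are the Newtonian potentials. By the Einstein equations, the right-hand side contains no positive power of $k$ multiplying the fluid perturbations. Short modes therefore grow as $\exp(\sqrt\alpha\,k\tau)$, and the initial-value problem is ill posed. For $\alpha=10^{-3}$, $k=0.1\,\mathrm{Mpc}^{-1}$ and $\tau=14\,\mathrm{Gpc}$ the exponent is about 44. The model of Ref.~\cite{SY} has the same defect: its Eqs.~(23) and (24) reduce to Eq.~(\ref{ill}) when $(\theta_m-\alpha\theta_d)/(1-\alpha)$ is eliminated.

We keep the transfer along $u^\mu$ and change the description of DE instead. Let $\bar\rho_m(a)$, $\bar\rho_d(a)$, $\bar p_d(a)$ be any smooth expanding solution of Eqs.~(\ref{bgm}) and (\ref{bgd}). For Eq.~(\ref{Q}) with constant $w_d$, $H$ drops out when $N=\ln a$ is used as time. The three functions are then independent of the expansion history. Generically they are combinations of $a^{-3(1+w_\pm)}$, with
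\begin{equation}
w_\pm=\tfrac12\Big[w_d+\beta-\alpha\pm\sqrt{(w_d+\alpha+\beta)^2-4\alpha\beta}\Big].\label{wpm}
\end{equation}
For $\beta=0$ and $w_d<-\alpha$ we have $w_+=-\alpha$ and $w_-=w_d$.

Write $\Theta=\nabla_\mu u^\mu$ and $\perp^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$, and let a dot stand for $u^\nu\nabla_\nu$. CDM is geodesic dust with a conserved number density $\ell^{-3}$:
\begin{equation}
\dot u^\mu=0,\qquad \dot\ell=\tfrac13\Theta\ell,\qquad T_m^{\mu\nu}=\bar\rho_m(\ell)\,u^\mu u^\nu .\label{cdm}
\end{equation}
The scalar $\ell$ acts as a local scale factor. DE is described in the CDM frame,
\begin{equation}
T_d^{\mu\nu}=\rho_du^\mu u^\nu+p_d\perp^{\mu\nu}+q^\mu u^\nu+u^\mu q^\nu,\qquad q^\mu u_\mu=0,
\end{equation}
with the pressure law
\begin{equation}
p_d=\bar p_d(\ell)+c_s^2\,\epsilon,\qquad \epsilon\equiv\rho_d-\bar\rho_d(\ell),\qquad \tfrac13\le c_s^2<1,\label{closure}
\end{equation}
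where $c_s$ is a constant. The sum $T_m^{\mu\nu}+T_d^{\mu\nu}$ is conserved and enters the Einstein equations as usual. This completes the definition of the model.

Eq.~(\ref{cdm}) implies Eq.~(\ref{transfer}), with $Q$ equal to $\Theta$ times the background value of $Q/3H$ at $a=\ell$. For Eq.~(\ref{Q}) this is $\Theta[\alpha\rho_m+\beta\bar\rho_d(\ell)]$. If $\beta=0$ and $\alpha\ne1$, then $\ell$ is a power of $\rho_m$, and Eq.~(\ref{closure}) is an algebraic equation of state $p_d(\rho_d,\rho_m)$. The unknowns $(\ell,u^\mu,\rho_d,q^\mu)$ are eight functions, as for two perfect fluids.

We project the DE equation in (\ref{transfer}) along and across $u^\mu$, and use Eq.~(\ref{bgd}) for the barred functions. This gives the exact equations
\begin{align}
\dot\epsilon+(1+c_s^2)\Theta\epsilon+\nabla_\mu q^\mu&=0,\label{eps}\\
\dot q^\mu+\Theta q^\mu+q^\nu\nabla_\nu u^\mu+\perp^{\mu\nu}\nabla_\nu p_d&=0.\label{q}
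\end{align}
Nothing has been divided by $1+w_d$, $\rho_d$ or $\dot\rho_d$, so each of them may vanish or change sign.

In an FRW universe, $q^\mu=0$ and we can normalize $\ell=a$. Then $\epsilon\propto a^{-3(1+c_s^2)}$, so the prescribed background $\epsilon=0$ is an exact solution and an attractor. For Eq.~(\ref{Q}) this holds whatever the spatial curvature and the other matter content.

The DE scale is now a constant of the model, like the scale of a quintessence potential. This is needed to exclude growing modes. For $\beta=0$ and $\alpha\neq0$, a model admitting every solution of Eqs.~(\ref{bgm}) and (\ref{bgd}) would contain the homogeneous perturbation obtained by varying the present DE density. That perturbation has $\delta\rho_m=0$ and $\delta\rho_d/\rho_d\propto a^{-3(w_d+\alpha)}\sim a^3$ at early times.

To check causality, define
\begin{equation}
B=\frac13\frac{d\bar p_d}{dN},\qquad B_1=\frac{dB}{dN}+3(1+c_s^2)B .
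\end{equation}
Then Eq.~(\ref{eps}) is equivalent to
\begin{equation}
\dot p_d+c_s^2\nabla_\mu q^\mu=\Theta\big[B(\ell)-(1+c_s^2)(p_d-\bar p_d(\ell))\big].\label{p}
\end{equation}
Write $q=q^ie_i$ in an orthonormal triad parallel transported along $u$. The principal parts of Eqs.~(\ref{p}) and (\ref{q}) and of the equation for $\ell$ are
\[
c_s^{-2}u(p_d)+e_i(q^i),\qquad u(q^i)+e_i(p_d),\qquad u(\ell).
\]
This system is symmetric hyperbolic on any spacetime and any geodesic flow. Its characteristic covectors obey $u^\mu\xi_\mu=0$ or $(u^\mu\xi_\mu)^2=c_s^2\perp^{\mu\nu}\xi_\mu\xi_\nu$. The speeds relative to CDM are thus $0$ and $\pm c_s$, for all $w_d$, $Q$ and densities.

Gravity can be included as follows. In harmonic coordinates, differentiate the Einstein equations and the transport equations of the tetrad $e=(u,e_i)$ once. Treat $\partial^2g$, $\partial e$ and $(\ell,p_d,q^i)$ as unknowns of equal order. Then $\partial^2g$ and $\partial e$ enter the transport and matter equations undifferentiated, and the principal symbol is block triangular. One diagonal block is the wave operator. The other consists of the operator $u$ and the symmetric system above. Because $c_s<1$, the two blocks have no characteristic in common, so a smooth change of basis removes the off-diagonal block. Hence the nonlinear Einstein--CDM--DE system is strongly hyperbolic, and no signal leaves the light cone.

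\section{Evolution of Perturbations in the Dark Universe}

We now linearize about a flat FRW background and drop the bars. We write $\rho=\rho_m+\rho_d$, $p=p_d$ and $w=p/\rho$ for the dark sector as a whole, and set $a=1$ today. The dark sector has no anisotropic stress, so tensor modes obey their usual equation. By Eq.~(\ref{q}) the transverse flux decays as $a^{-4}$. It remains to treat the scalar modes, whose amplitudes we may take to be real.

\subsection{Perturbation Equations}

Since CDM is geodesic, we can use the synchronous gauge comoving with it, with the metric potentials $h$ and $\eta$ of Ref.~\cite{MB}. Let $\Delta=-3\,\delta\ell/\ell$ be the number contrast of CDM, so that $\Delta'=-h'/2$. Let $P=\delta p_d$, and define $J$ by $kJ=ik_jq^j$, with $q^j$ the orthonormal components. Eq.~(\ref{closure}) gives
\begin{equation}
\delta\rho=(\rho+p)\Delta+\epsilon,\qquad P=c_s^2\epsilon-B\Delta,\label{drho}
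\end{equation}
and Eqs.~(\ref{eps}) and (\ref{q}) become
\begin{equation}
\epsilon'+3(1+c_s^2)\HH\epsilon+kJ=0,\qquad J'+4\HH J-kP=0.\label{lin}
\end{equation}
The first of these can be rewritten as
\begin{equation}
P'+3(1+c_s^2)\HH P+c_s^2kJ=-\HH B_1\Delta-B\Delta'.\label{linP}
\end{equation}
With $\chi\equiv3+c_s^{-2}\le6$, the Einstein equations \cite{MB} give
\begin{align}
\Delta''+\HH\Delta'&=4\pi Ga^2\Big[\Big(\rho+p+\frac{B}{c_s^2}\Big)\Delta+\chi P+\sum_A(\delta\rho_A+3\delta p_A)\Big],\label{ray}\\
k^2\eta&=-\HH\Delta'-4\pi Ga^2\Big[\delta\rho+\sum_A\delta\rho_A\Big].\label{con}
\end{align}
The sums run over the non-dark species, which are absent in the rest of this section. The curvature perturbation is $-\eta$ on slices comoving with CDM. On slices of uniform density it is
\begin{equation}
\zeta=-\eta+\frac\Delta3+\frac{\epsilon}{3(\rho+p)} .
\end{equation}

\subsection{Adiabatic Initial Conditions}

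For Eq.~(\ref{Q}) with real $w_-<w_+$ and $|w_+|<1/3$, the early dark universe has $w=w_+$ and $B=-w(1+w)\rho$. As $k/\HH\to0$, Eqs.~(\ref{lin}) and (\ref{ray}) form a triangular system with four modes:
\begin{equation}
\Delta\propto a^{1+3w},\qquad \Delta\propto a^{-3(1+w)/2},\qquad
\frac\epsilon\rho\propto a^{-3(c_s^2-w)},\qquad \frac J\rho\propto a^{3w-1}.
\end{equation}
The first two are the usual growing and decaying adiabatic modes. The other two belong to DE, and both decay. For the growing mode with primordial curvature $\zeta_0$, Eqs.~(\ref{con}) and (\ref{lin}) give, at leading order,
\begin{equation}
\Delta=\frac{2\zeta_0}{5+9w}\frac{k^2}{\HH^2},\qquad
J=\frac{2w(1+w)}{5+3w}\frac{k}{\HH}\rho\Delta,\qquad
\epsilon=-\frac{kJ/\HH}{2+3c_s^2+3w}.\label{ic}
\end{equation}

\subsection{Growth of Density and Curvature Perturbations}

We now allow arbitrary initial data, arbitrary $k$, and any background with $\rho>0$ and $w\ge-2$. Put
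\[
y=\frac{d\Delta}{dN},\qquad \Pi=\frac P\rho,\qquad \Gamma=\frac{c_sJ}{\rho},\qquad f=\frac B\rho,\qquad f_1=\frac{B_1}\rho .
\]
Using $\HH'=-\frac12(1+3w)\HH^2$, Eqs.~(\ref{lin})--(\ref{ray}) become
\begin{align}
\frac{dy}{dN}&=-\frac{1-3w}2\,y+\frac32\Big[\Big(1+w+\frac f{c_s^2}\Big)\Delta+\chi\Pi\Big],\label{y}\\
\frac{d\Pi}{dN}&=-3(c_s^2-w)\Pi-\frac{c_sk}{\HH}\Gamma-f_1\Delta-fy,\label{Pi}\\
\frac{d\Gamma}{dN}&=-(1-3w)\Gamma+\frac{c_sk}{\HH}\Pi.\label{Gamma}
\end{align}
The wavenumber only rotates $(\Pi,\Gamma)$, so it cancels from the evolution of $S=\sqrt{\Pi^2+\Gamma^2}$. As $3c_s^2\ge1$,
\[
\frac{dS}{dN}\le-(1-3w)S+|f_1||\Delta|+|f||y| .
\]
Here and below, derivatives of norms are taken from the right. Now define
\begin{equation}
M=3|\Delta|+2|y|+9S,\qquad \mu=3\max(w,0)+\tfrac92|f|+3|f_1| .
\end{equation}
With $c_s^{-2}\le3$ and $\chi\le6$ we obtain
\[
\frac{dM}{dN}\le3|\Delta|\big(|1+w|+3|f|+3|f_1|\big)+2|y|\big(1+\tfrac32w+\tfrac92|f|\big)+9S(1+3w).
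\]
Each bracket is at most $1+\mu$. Therefore every solution satisfies, for all $k$ and all $a\ge a_i$,
\begin{equation}
M(a)\le M(a_i)\,\frac a{a_i}\,\exp\int_{a_i}^a\mu\,\frac{da}{a}.\label{main1}
\end{equation}
Eq.~(\ref{con}) reads $k^2\eta=-\HH^2\big[y+\frac32(1+w+f/c_s^2)\Delta+\frac32\Pi/c_s^2\big]$, so the curvature is bounded too:
\begin{equation}
|\eta|\le\frac{1+\mu}2\,\frac{\HH^2}{k^2}M
\le\frac{1+\mu}{2}\,\frac{\HH_i^2M(a_i)}{k^2}\,\frac{a^3\rho}{a_i^3\rho_i}\,\exp\int_{a_i}^a\mu\,\frac{da}{a}.\label{etab}
\end{equation}

The factor $a/a_i$ in Eq.~(\ref{main1}) is the ordinary Einstein--de Sitter growth. The excess rate $\mu$ vanishes for $\Lambda$CDM. For Eq.~(\ref{Q}) we have $\rho=\rho_++\rho_-$ with $\rho_\pm\propto a^{-3(1+w_\pm)}$, and
\begin{equation}
B=-\sum_\pm w_\pm(1+w_\pm)\rho_\pm,\qquad
B_1=-3\sum_\pm(c_s^2-w_\pm)w_\pm(1+w_\pm)\rho_\pm .
\end{equation}
Thus $\mu=O(|\alpha|+|\beta|+|1+w_d|)$ near $\Lambda$CDM. It becomes small in the very limit in which the usual instability is strongest.

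As an example, take the parameters used in Ref.~\cite{SSY}: $\beta=0$, $\alpha=10^{-3}$, $w_d=-0.94$, $\Omega_{m0}=0.3$ and $a_i=10^{-11}$. Choose $c_s^2=1/3$. Then
\[
\mu\le\sum_\pm|w_\pm|(1+w_\pm)\Big(\frac{15}2+9|w_\pm|\Big)\frac{\rho_\pm}{\rho}
\le0.00751\,\frac{\rho_+}\rho+0.901\,\frac{\rho_-}\rho .
\]
Up to the present time, $\int(\rho_+/\rho)\,dN\le\ln10^{11}<25.4$ and
\[
\int\frac{\rho_-}{\rho}\,dN\le\frac{\ln(\rho/\rho_+)_{a=1}}{3(w_+-w_-)}<0.43 .
\]
Hence $\int\mu\,dN<0.58$. Over eleven decades of expansion, no mode of any wavelength exceeds the Einstein--de Sitter growth by more than a factor $1.8$.

In the same example $\mu<0.64$ and $a^3\rho<3.6\,a_i^3\rho_i$. For the data (\ref{ic}) with $k\ll\HH_i$, we have $M(a_i)<2.01(k/\HH_i)^2|\zeta_0|$. Eq.~(\ref{etab}) then gives $|\eta|<11|\zeta_0|$ up to today, both outside and inside the horizon.

The stability is not obtained at the cost of a Jeans length for CDM. Eq.~(\ref{Gamma}) gives $\Pi=(\HH/c_sk)[d\Gamma/dN+(1-3w)\Gamma]$, and Eq.~(\ref{main1}) bounds $\Gamma$ uniformly in $k$. An integration by parts shows that, on a fixed time interval, $\Pi$ contributes only $O(\HH/k)$ to the solution of Eq.~(\ref{y}). As $k\to\infty$, CDM therefore follows the scale-independent equation
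\begin{equation}
\Delta''+\HH\Delta'=4\pi Ga^2\big(\rho+p+B/c_s^2\big)\Delta .\label{growth}
\end{equation}

\section{Non-Adiabatic Modes in the Presence of Radiation}

We now add baryons, photons and neutrinos, with $\rho_r=\rho_\gamma+\rho_\nu$ and $R_\nu=\rho_\nu/\rho_r$. We assume that there are constants $L$ and $\kappa>0$ such that, for $0<a\le1$,
\begin{equation}
\rho_b+|\rho|+|p|+|B|+|B_1|\le La^\kappa\rho_r,\qquad
\min(\rho_{\rm tot},\rho_{\rm tot}+p_{\rm tot})\ge\rho_r/L.\label{hyp}
\end{equation}
These conditions say that radiation dominates early, and that the total density and enthalpy are positive. For Eq.~(\ref{Q}) the first one holds whenever $\mathrm{Re}\,w_\pm<1/3$. No sign condition is placed on $\alpha$, $\beta$, $1+w_d$ or $\rho_d$.

Let $\tau_0$ be the present time and $s=\ln(\tau/\tau_0)\le0$. Integrating the Friedmann equation under (\ref{hyp}) gives $a=O(e^s)$ and
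\begin{equation}
\tau\HH=1+O(e^{\kappa s}),\qquad \lambda\equiv\frac{8\pi G}3a^2\tau^2\rho_r=1+O(e^{\kappa s}),\label{asym}
\end{equation}
with $\tau\HH$ bounded away from zero. Below, $C$ denotes constants that depend only on $L$, $\kappa$, $c_s$ and $R_\nu$. They never depend on $k$ or on the initial time.

We use the following form of Gronwall's inequality twice. Consider $dX/ds=(\mathsf A_0+\mathsf A_1)X$ on an interval of $s\le0$. Suppose that for $\mathsf A_1=0$ all solutions obey
\begin{equation}
|X(s)|\le C_0(1+s-s_i)^j\,\frac{W(s)}{W(s_i)}\,|X(s_i)|\qquad\text{for all }s_i\le s,\label{gron}
\end{equation}
where $j=0$ or $1$ and $W>0$. Then the solutions of the full equation obey the same bound, with $C_0$ replaced by $C_0\exp[C_0\int(1+|s|)^j\|\mathsf A_1\|\,ds]$. To see this, put $F=|X|/[(1+s-s_i)^jW]$. Variation of constants, with $s-s'\le|s'|$, gives
\[
F(s)\le C_0F(s_i)+C_0\int_{s_i}^s(1+|s'|)^j\|\mathsf A_1(s')\|F(s')\,ds',
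\]
and Gronwall's inequality yields the claim.

\subsection{Super-Hubble Scales}

We work in the Newtonian gauge, with the same equations for the ordinary species as in Refs.~\cite{VMM,SSY}. Thomson drag is omitted, and the neutrino hierarchy ends at the shear $\sigma_\nu$. Define
\[
\zeta_A=-\psi+\frac{\delta\rho_A}{3(\rho_A+p_A)}\quad(A=b,\gamma,\nu),\qquad \zeta_m=-\psi-\frac{\delta\ell}{\ell},
\]
\[
V_A=\frac{\theta_A}{k^2\tau},\qquad \Sigma=\frac{\sigma_\nu}{(k\tau)^2},\qquad E=\frac{\epsilon}{\rho_r},\qquad K=\frac{J}{k\tau\rho_r}.
\]
The quantities $\epsilon$ and $J$ are gauge invariant, and $\Delta=3(\zeta_m+\psi+\tau\HH V_m)$. Eq.~(\ref{lin}) and the standard fluid equations become
\begin{align}
\partial_s\zeta_A&=-\tfrac13(k\tau)^2V_A\qquad(A=m,b,\gamma,\nu),\label{za}\\
\partial_sE&=-(3c_s^2-1)\tau\HH E-(k\tau)^2K,\label{E}\\
\partial_sK&=-K+c_s^2E-(B/\rho_r)\Delta,\\
\partial_sV_A&=-(1+\tau\HH)V_A+\phi\qquad(A=m,b),\\
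\partial_sV_\gamma&=-V_\gamma+\zeta_\gamma+\psi+\phi,\\
\partial_sV_\nu&=-V_\nu+\zeta_\nu+\psi+\phi-(k\tau)^2\Sigma,\\
\partial_s\Sigma&=-2\Sigma+\tfrac4{15}V_\nu .
\end{align}
The Einstein equations give $\phi=\psi-6\lambda R_\nu\Sigma$ and
\begin{equation}
\tau\HH\,\partial_s\psi+(\tau\HH)^2\phi+\tfrac13(k\tau)^2\psi=-\frac{3\lambda}{2}\,\frac{\rho_{\rm tot}+p_{\rm tot}}{\rho_r}\,(\zeta+\psi),
\end{equation}
where the total curvature perturbation is
\begin{equation}
\zeta=\frac{(\rho+p)\zeta_m+\sum_{A=b,\gamma,\nu}(\rho_A+p_A)\zeta_A+\epsilon/3}{\rho_{\rm tot}+p_{\rm tot}}.\label{zeta}
\end{equation}
The momentum constraint only restricts the initial data, and we do not need it.

Collect the unknowns in $X=(\zeta_A,E;K,V_A,\psi,\Sigma)$. By (\ref{hyp}) and (\ref{asym}), the coefficient matrix is a constant $\mathsf A_0$ plus a remainder with
\[
\|\mathsf A_1\|\le C\big[e^{\kappa s}+(k\tau)^2\big].
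\]
The matrix $\mathsf A_0$ is block triangular. On $(\zeta_A,E)$ it is diagonal, with entries $0,0,0,0$ and $1-3c_s^2\le0$, and these variables receive no input from the others. The variables $K,V_\gamma,V_m,V_b$ have exponents $-1,-1,-2,-2$ and do not feed back. The remaining block, acting on $(\psi,V_\nu,\Sigma)$, is
\[
\begin{pmatrix}-3&0&6R_\nu\\2&-1&-6R_\nu\\0&4/15&-2\end{pmatrix}.
\]
Its characteristic polynomial is $(n+1)\big[(n+2)(n+3)+\frac85R_\nu\big]$, and all three roots have negative real part.

No exponent has positive real part, and the zero exponents are semisimple. So Eq.~(\ref{gron}) holds for $\mathsf A_0$ with $j=0$ and $W=1$. Moreover $\int\|\mathsf A_1\|\,ds\le C$ on the range $k\tau\le1$. We conclude that, for arbitrary initial data,
\begin{equation}
|\zeta(\tau)|+|X(\tau)|\le C|X(\tau_i)|,\qquad 0<\tau_i\le\tau\le\min(\tau_0,1/k).\label{main2}
\end{equation}

Inserting this bound in Eqs.~(\ref{za}) and (\ref{E}) shows that $\zeta_A$ changes by at most $C(k\tau)^2|X(\tau_i)|$. The same estimate holds for $E$ if it starts from zero. Adiabatic data have $\zeta_A=\zeta_0$, $E=0$ and $|X(\tau_i)|\le C|\zeta_0|$. For them Eq.~(\ref{zeta}) gives
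\begin{equation}
|\zeta-\zeta_0|\le C(k\tau)^2|\zeta_0| .
\end{equation}

The four exponents belonging to $\zeta_A$ describe the adiabatic mode and the familiar isocurvature modes. The two belonging to DE are $1-3c_s^2$ and $-1$, whatever $w_d$ and $Q$ are. For comparison, $\delta\rho_d/\rho_r$ grows with an exponent of order $1/(1+w_d)$ in Ref.~\cite{VMM}, and with an exponent of real part $-3w_d/2$ in Refs.~\cite{SSY,SY}.

\subsection{Arbitrary Scales}

The truncated neutrino equations are not valid inside the horizon. To follow modes through horizon entry, we treat the radiation as one perfect fluid and the baryons as dust, and return to the gauge of Section 3. In this subsection let
\[
x=\frac{k\tau}{\sqrt3},\qquad z=\frac23\tau\Delta',\qquad v=\frac{4\theta_r}{\sqrt3\,k},\qquad \Pi=\frac P{\rho_r},\qquad \Gamma=\frac{c_sJ}{\rho_r},
\]
and $Z=(z,\delta_r,v,\Pi,\Gamma,\Delta,\delta_b,\tau\theta_b)$. The ordinary fluids obey \cite{MB}
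\[
\delta_r'=\tfrac43(\Delta'-\theta_r),\qquad \theta_r'=\tfrac14k^2\delta_r,\qquad \delta_b'=\Delta'-\theta_b,\qquad \theta_b'=-\HH\theta_b .
\]
Together with Eqs.~(\ref{lin})--(\ref{ray}) these give
\begin{equation}
\begin{aligned}
\partial_sz&=2\delta_r+\chi\Pi+\cdots, &\qquad \partial_s\Pi&=-(3c_s^2-1)\Pi-\sqrt3c_sx\Gamma+\cdots,\\
\partial_s\delta_r&=2z-xv, & \partial_s\Gamma&=\sqrt3c_sx\Pi,\\
\partial_sv&=x\delta_r, & \partial_s\Delta&=\tfrac32z,\\
\partial_s\delta_b&=\tfrac32z-\tau\theta_b, & \partial_s(\tau\theta_b)&=0+\cdots .
\end{aligned}\label{rad}
\end{equation}
The dots stand for terms linear in $Z$. Their coefficients are built from $\tau\HH-1$, $\lambda-1$ and the ratios of $\rho_b,\rho,p,B,B_1$ to $\rho_r$. They contain no $k$, and they form a matrix $\mathsf A_1$ with $\|\mathsf A_1\|\le Ce^{\kappa s}$.

First drop the dots. Then $S=\sqrt{\Pi^2+\Gamma^2}$ does not increase, and $Y=\sqrt{z^2+\delta_r^2+v^2}$ obeys $\partial_sY\le2Y+\chi S$. Hence $Y+\chi S/2$ grows no faster than $x^2$. We use this estimate for $x\le4$.

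For $x\ge4$ we make the uniformly invertible change of variables
\[
\tilde z=z-\frac{2v}x-\frac{\chi\Gamma}{\sqrt3c_sx},\qquad \tilde v=v-\frac{2z}x ,
\]
which gives
\[
\partial_s\tilde z=\frac{2v}{x}+\frac{\chi\Gamma}{\sqrt3c_sx},\qquad
\partial_s\delta_r=-x\tilde v,\qquad
\partial_s\tilde v=x\delta_r+\frac{2z-4\delta_r-2\chi\Pi}{x}.
\]
The terms proportional to $x$ are again rotations. So the logarithmic derivative of $\tilde z^2+\delta_r^2+\tilde v^2+S^2$ is at most $C/x$. Since $\int ds/x\le1/4$, the quantities $Y$ and $S$ stay bounded.

Finally, $\tau\theta_b$ is constant, while $\Delta$ and $\delta_b$ follow by one integration in $s$. Thus Eq.~(\ref{gron}) holds with $j=1$ and $W=\min\{(k\tau)^2,1\}$. Because $\int_{-\infty}^0(1+|s|)e^{\kappa s}ds$ is finite, it also holds when the dots are restored. For all $k$ and all $0<\tau_i\le\tau\le\tau_0$,
\begin{equation}
|Z(\tau)|\le C\Big(1+\ln\frac\tau{\tau_i}\Big)\,\frac{\min\{(k\tau)^2,1\}}{\min\{(k\tau_i)^2,1\}}\,|Z(\tau_i)| .\label{main3}
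\end{equation}

For a mode that starts outside the horizon, we apply Eq.~(\ref{main2}) with $R_\nu=0$ up to $k\tau=1$. There the gauge transformation from $X$ to $Z$ has bounded coefficients, and we continue with Eq.~(\ref{main3}). For adiabatic data the result is
\begin{equation}
|\Delta(k,\tau)|\le C(1+\ln k\tau)\,|\zeta_0|,\qquad k\tau\ge1 .
\end{equation}
This is the M\'esz\'aros logarithm of uncoupled CDM \cite{Mes}, which is already present in $\Lambda$CDM. The dependence on $k$ therefore cannot be improved in general.

\section{Conclusions and Discussions}

We have shown that the backgrounds of interacting DE can be completed to a local covariant model that is linearly stable on all scales. The model keeps geodesic CDM and the usual direction $u^\mu$ of the transfer, and it replaces the usual DE pressure law by Eq.~(\ref{closure}). Its nonlinear equations are causal and strongly hyperbolic. In the dark universe every mode obeys the explicit bound (\ref{main1}). With radiation and baryons, Eqs.~(\ref{main2}) and (\ref{main3}) hold uniformly in the wavenumber and in the initial time.

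Compared with Refs.~\cite{SSY,SY}, the model removes both the growing non-adiabatic mode and the gradient instability. It also extends from $Q=3\alpha H\rho_m$ to general couplings, including phantom and phantom-crossing DE. It shares this generality with the PPF scheme, but it is local and nonlinear, and its stability is proved. The sign conditions usually imposed on $Q$ and $1+w_d$ are thus properties of one pressure law and not of the background.

The result has limits. The model is phenomenological, and we have not derived it from an action; obstructions are known for a broad class of such actions \cite{BJ}. Stability here means classical linear stability, and we say nothing about evolution beyond CDM caustics. Eq.~(\ref{main3}) treats radiation as a perfect fluid. The constants in Section 4 are not optimized, and they include the ordinary growth during the matter era.

Finally, the model is physically different from PPF, in which DE is smooth on small scales. Here the averaged pressure perturbation vanishes on those scales, so DE follows CDM with $\epsilon\simeq B\Delta/c_s^2$. This effect vanishes in the $\Lambda$CDM limit, but it is present for $w_d\neq-1$ even when $Q=0$. It enters the growth equation (\ref{growth}) and can be tested against data.

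\end{document}
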